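\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bG}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
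\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[K-theory for Bost-Connes and Connes-Marcolli algebras]{K-theory for adelic dynamical systems: Bost-Connes and Connes-Marcolli algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with complex coefficients, the noncommutative space of commensurability classes of $n$-dimensional lattices over a number field $K$ has the same topological K-theory as the classical space $\GL_n(K)\backslash\GL_n(\A)$, compatibly with Hecke operators. We also compute the complexified K-theory of the Connes-Marcolli algebra, in which every newform of weight two occurs twice. In rank one we work over the integers. We determine the K-groups of the Bost-Connes algebras of $\Q$ and of all imaginary quadratic fields. In the latter case the torsion is a sum of K-groups of lens spaces. For every other number field, both K-groups contain every finite abelian group.
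\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

Actions on adele spaces are a rich source of totally disconnected dynamical systems, and their crossed products connect operator algebras with number theory. The basic example is the Bost-Connes algebra \cite{B-C}, which comes from the action of $\Q_{>0}$ on the finite adeles $\A_f$. It has an analogue $\fA_K$ for every number field $K$ \cite{C-M-R, H-P}. Connes and Marcolli \cite{C-M} recognised it as the first member of a family of noncommutative spaces, formed by commensurability classes of $n$-dimensional $\Q$-lattices. For $n=2$ they obtained a noncommutative version of the tower of modular curves. The equilibrium states of these algebras have been studied in great detail. Here we are concerned with their K-theory.

The K-theory formula of Cuntz, Echterhoff and Li \cite{C-E-L} applies to systems with an invariant regular basis. Li and Norling \cite{L-N} extended its range by means of independent resolutions of finite length (see \cite{L-M} for the current form of this method). They point out in \cite[\S~6.3.3]{L-N} that for the Bost-Connes algebra, their approach would require an understanding of the groups $H_*(\Q_{>0},C_c(\A_f,\Z))$. The difficulty is that every prime contributes relations of its own. For $\GL_n(K)$ acting on $M_n(\A_f)$, one has in addition to deal with singular matrices of all ranks, which have large stabilizers.

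Our main result says that, with complex coefficients, the singular matrices do not change the answer. Let $K$ be a number field, $K_\infty=K\otimes_\Q\R$, and $\A=\A_f\times K_\infty$ its adele ring. For every $n$ we construct a $\GL_n(\A_f)$-equivariant isomorphism
$$
\Ktop_*\big(\GL_n(K),\,C_0(M_n(\A_f)\times\GL_n(K_\infty))\big)\otimes\C\ \cong\ K^*\big(\GL_n(K)\backslash\GL_n(\A)\big)\otimes\C
$$
(Theorem~\ref{main}). Here $\Ktop_*$ is the left hand side of the Baum-Connes conjecture. It equals the K-theory of the reduced crossed product for $n\le2$, and it is a direct summand of it for all $n$. Thus the K-theory of the noncommutative space is given by the cohomology of congruence subgroups, together with its Hecke action. The same method computes the complexified K-theory of the Connes-Marcolli algebra (Theorem~\ref{CM}). It is the compactly supported cohomology of the modular tower, plus explicit exterior algebras coming from the elliptic points. In particular, every newform of weight two occurs in $K_1$.

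The isomorphism is not induced by the inclusion of $\GL_n(\A_f)$ into $M_n(\A_f)$. It is built prime by prime from a Fourier transform. After this transform, a singular stratum can contribute only if certain central characters are highly divisible by the prime in question. This is excluded because Hecke operators preserve the integral homology of arithmetic groups. An invariant regular basis at the unramified primes then allows us to assemble the local isomorphisms.

In rank one, we obtain integral results. For $K=\Q$, the homology groups singled out by Li and Norling vanish in positive degrees, $K_1(\fA_\Q)=0$, and $K_0(\fA_\Q)$ is Kubert's universal ordinary distribution \cite{Kub}. For all other number fields there is a great deal of torsion. If $K$ is imaginary quadratic with group of roots of unity $\mu$, then
$$
K_1(\fA_K)\cong\bigoplus_{k\ge1}\widetilde K^0(S^{2k+1}/\mu)\otimes\Lambda^{2k+2}(K^\times/\mu),
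$$
and there is a similar formula for $K_0$ (Theorem~\ref{imag}). The torsion in the groupoid homology is annihilated by $|\mu|$, so that the elements of large order in K-theory all arise from extension problems. If $K$ has infinitely many units, then every finite abelian group embeds into both K-groups of $\fA_K$ (Theorem~\ref{units}).

The closest earlier work concerns rank one. Leichtnam and Nistor \cite{Le-Ni} studied the cyclic homology of $\fA_\Q$, and Meyer \cite{Mey1} computed cyclic homology and K-theory for the action of $K^\times$ on the full adele ring. The torsion-free part of our rank one results (Lemma~\ref{free}, Proposition~\ref{rational} and the case $K=\Q$) is close to Meyer's work and to Anderson's resolution of the universal distribution \cite{Ouy}, and we claim no novelty of method for it. Belliard and Oukhaba \cite{B-O} found torsion in the universal distributions of certain imaginary quadratic fields. Kubota and Takeishi \cite{K-T} recovered $K$ from the K-theory of subquotients of $\fA_K$, and Bruce, Kubota and Takeishi \cite{B-K-T} treated the related actions of $ax+b$-groups. Our local arguments use the rank filtration from the theory of theta lifts \cite{Min,F-S-X}. For irreducible representations, the vanishing of higher theta lifts is studied in \cite{C-L-L-T-Z} in terms of poles of L-factors.

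Three limitations should be kept in mind. For $n\ge2$ we say nothing about torsion. For $n\ge3$ we compute the whole complexified K-theory of the crossed product only if the assembly map is rationally surjective. And for fields with infinitely many units, we do not determine the torsion of $K_*(\fA_K)$ up to isomorphism.

\section{Representations of small slope}
\label{sec-slope}

For a totally disconnected locally compact space $\Omega$, let $\cS(\Omega)$ be the space of locally constant, compactly supported complex functions on $\Omega$. Representations of totally disconnected groups are always smooth and complex. For such a group $G$, the functors $H_i(G,-)$ are the left derived functors of coinvariants on the category of these representations.

We use the following standard facts. Homology commutes with direct limits, central elements act trivially on it, and there is a Hochschild-Serre spectral sequence. If $G$ is unimodular and acts on $\cS(G)$ by left or by right translations, then $\cS(G)\otimes V$ has no higher homology, and integration identifies its coinvariants with $V$. More generally, for a closed subgroup $H$ of $G$, Shapiro's lemma for unnormalised compact induction reads
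\begin{equation}
\label{shapiro}
H_i(G,\ind_H^G\sigma)\cong H_i(H,\sigma\otimes\delta_H^{-1}).
\end{equation}
Here $\delta_H(h)$ is the factor by which conjugation with $h$ scales Haar measure on $H$.

\begin{definition}
A representation $V$ of $G$ is \emph{integral} if it is admissible and if, for every compact open subgroup $U$ and every $g\in G$, all eigenvalues of the Hecke operator $[UgU]=\sum_{hU\subseteq UgU}h$ on $V^U$ are algebraic integers.
\end{definition}

Since $V\mapsto V^U$ is exact, integrality passes to subquotients and extensions.

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\cO_F$, uniformizer $\varpi$ and residue field of order $q$. From now on, $G=\GL_n(F)$ and $\nu=|\det|$. We refer to \cite{B-Z1,B-Z2,Zel} for the representation theory of $G$. We write $\times$ for normalised induction from upper triangular parabolic subgroups. If $N$ is the unipotent radical of such a subgroup, then $\pi_N$ denotes the $N$-coinvariants of $\pi$, and $r_N\pi$ the normalised Jacquet module. For cuspidal $\rho$ and $\rho'$ we have
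\begin{equation}
\label{swap}
\rho\times\rho'\cong\rho'\times\rho\quad\text{unless }\rho'\cong\rho\nu^{\pm1},
\end{equation}
by \cite[Theorem~4.2]{B-Z2} and \cite[Theorem~1.9]{Zel}.

Fix a valuation $\val\colon\C^\times\to\R$ which extends the $p$-adic valuation, scaled so that $\val(q)=1$. The \emph{slope} of a cuspidal representation $\rho$ of $\GL_m(F)$ with central character $\omega_\rho$ is $\val(\omega_\rho(\varpi))/m$. Twisting by $\nu$ lowers the slope by $1$. An irreducible representation $\pi$ of $G$ embeds into $\rho_1\times\dots\times\rho_t$ for cuspidal representations $\rho_i$ of groups $\GL_{n_i}(F)$, which are unique up to order. Listing the slope of $\rho_i$ with multiplicity $n_i$, we obtain the $n$ slopes $s_1\le\dots\le s_n$ of $\pi$.

\begin{definition}
A representation of $G$ is \emph{small} if it is a union of subrepresentations of finite length, and all slopes of its irreducible subquotients are at most $(n-1)/2$.
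\end{definition}

Bounds like the following one are familiar for representations with an invariant $p$-adic lattice, see \cite{Dat}.

\begin{lemma}
\label{int-small}
Every integral representation of $G$ is small.
\end{lemma}
\begin{proof}
Finitely generated admissible representations have finite length. So it suffices to consider an irreducible integral representation $\pi$. Suppose that $s_n>(n-1)/2$. Let $k\geq1$ be maximal such that consecutive terms of $s_{n-k+1},\dots,s_n$ differ by at most $1$. Then
$$
s_{n-k+1}+\dots+s_n>\tfrac12k(n-1)-\tfrac12k(k-1)=\tfrac12k(n-k).
$$
Each of these $k$ slopes exceeds each of the remaining ones by more than $1$. By \eqref{swap}, we may move the corresponding cuspidal factors to the right. Hence $\pi$ embeds into $\pi_1\times\pi_2$, where $\pi_2$ is a representation of $\GL_k(F)$ on which $\varpi$ acts by a scalar of valuation greater than $k(n-k)/2$. If $k=n$, the factor $\pi_1$ is absent.

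Let $N$ be the unipotent radical of type $(n-k,k)$, and let $z=\mathrm{diag}(1_{n-k},\varpi^{-1}1_k)$. Frobenius reciprocity gives a non-zero map $r_N\pi\to\pi_1\otimes\pi_2$. On its target, $z$ acts by a scalar $\lambda$ with $\val(\lambda)<-k(n-k)/2$. Choose a principal congruence subgroup $U$ so small that the composite $\pi^U\to\pi_1\otimes\pi_2$ is non-zero. The double coset $UzU$ is the disjoint union of $q^{k(n-k)}$ cosets $uzU$ with $u\in U\cap N$. So the projection $\pi^U\to\pi_N$ intertwines $[UzU]$ with
$$
q^{k(n-k)}\pi_N(z)=q^{k(n-k)/2}(r_N\pi)(z).
$$
Therefore $q^{k(n-k)/2}\lambda$ is an eigenvalue of $[UzU]$ on the finite dimensional space $\pi^U$. It has negative valuation, so it is not an algebraic integer. This is a contradiction.
\end{proof}

Let $\Sigma\subseteq M_n(F)$ be the set of singular matrices, and let $G$ act on $\cS(\Sigma)$ by
\begin{equation}
\label{dual}
(a\cdot f)(y)=\nu(a)^nf(ya).
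\end{equation}

\begin{lemma}
\label{singular}
If $\pi$ is small, then $H_i(G,\cS(\Sigma)\otimes\pi)=0$ for all $i\ge0$.
\end{lemma}
\begin{proof}
We may assume that $\pi$ is irreducible. Filtering by rank, we may replace $\Sigma$ by the set $\Sigma_r$ of matrices of rank $r<n$. Put $k=n-r\ge1$. The Grassmannian $\mathrm{Gr}$ of $r$-planes in $F^n$ is compact and totally disconnected, so we can choose bases of the $r$-planes continuously. This identifies $\Sigma_r$, as a right $G$-space, with the product of $\mathrm{Gr}$ and the space of $r\times n$ matrices of rank $r$. The action on $\mathrm{Gr}$ is trivial, and the second factor is $H\backslash G$ for
$$
H=\left\{\begin{pmatrix}a&b\\0&1_r\end{pmatrix}\right\}=\GL_k(F)\ltimes N,\qquad\delta_H=\nu^r.
$$
By \eqref{shapiro} and the exactness of $N$-coinvariants, the group in question is the tensor product of $\cS(\mathrm{Gr})$ with
$$
H_i(\GL_k(F),\pi_N\otimes\nu^{n-r})=H_i(\GL_k(F),r_N\pi\otimes\nu^{(n+k)/2}).
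$$
Consider the central element $z=\varpi1_k$ of $\GL_k(F)$. The representation $r_N\pi$ of the Levi subgroup has finite length, and its irreducible subquotients have the same cuspidal support as $\pi$. So $z$ acts on each of them by a scalar whose valuation is a sum of $k$ slopes of $\pi$, hence at most $k(n-1)/2$. The twist lowers this valuation by $k(n+k)/2$ and makes it negative. Thus $z-1$ is invertible on $r_N\pi\otimes\nu^{(n+k)/2}$. As it acts by zero on homology, the homology vanishes.
\end{proof}

\section{From invertible matrices to all matrices}
\label{sec-compare}

We keep the local notation for the moment. The group $G\times G$ acts on $\cS(M_n(F))$ and on $\cS(G)$ by $((a,b)f)(x)=f(a^{-1}xb)$. We speak of the left and the right action. Homology with coefficients in $\cS(M_n(F))\otimes\pi$ is formed with respect to the left action. Let $U_0=\GL_n(\cO_F)$ have volume one, and let $e$ be the characteristic function of $M_n(\cO_F)$.

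Our first observation is that $M_n(F)/U_0$ has a $G$-invariant regular basis in the sense of \cite{C-E-L}.

\begin{lemma}
\label{basis}
The functions $(g,1)e$, for $g\in G/U_0$, form a basis of the space of right $U_0$-invariant functions in $\cS(M_n(F))$.
\end{lemma}
\begin{proof}
The map $x\mapsto x\cO_F^n$ identifies $M_n(F)/U_0$ with the set of finitely generated $\cO_F$-submodules of $F^n$. The function $(g,1)e$ becomes the characteristic function of the set of submodules of the lattice $g\cO_F^n$. These compact open sets are closed under intersection and cover the space. They separate points, since a finitely generated submodule is the intersection of the lattices containing it. Hence their characteristic functions span. To see that they are independent, evaluate a linear relation at a lattice which is maximal among those that occur.
\end{proof}

\begin{proposition}
\label{local}
For every small representation $\pi$ there are linear operators $\beta(f)$ on $\pi$, depending linearly on $f\in\cS(M_n(F))$, with the following properties.
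\begin{itemize}
\item[(a)] They commute with all $G$-homomorphisms between small representations.
\item[(b)] $\beta((a,b)f)=\pi(b)\beta(f)\pi(a)^{-1}$ for $a,b\in G$.
\item[(c)] The map $f\otimes v\mapsto\beta(f)v$ induces an isomorphism $H_0(G,\cS(M_n(F))\otimes\pi)\cong\pi$, and $H_i(G,\cS(M_n(F))\otimes\pi)=0$ for $i>0$.
\item[(d)] $\beta(e)v=v$ for all $v\in\pi^{U_0}$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a non-trivial character $\psi$ of $F$, and let $\hat f(y)=\int f(x)\psi(-\tr(yx))\,dx$ be the Fourier transform on $\cS(M_n(F))$. It turns the left action into the action \eqref{dual}. For $\phi\in\cS(G)$ put
$$
(\Phi\phi)(x)=\int_G\phi(g)\,\psi(\tr(g^{-1}x))\,dg.
$$
Up to a non-zero constant, $\Phi\phi$ is the inverse Fourier transform of the function which equals $\nu(y)^{-n}\phi(y^{-1})$ on $G$ and vanishes on $\Sigma$. A change of variables shows that $\Phi$ is $G\times G$-equivariant. So we have a sequence
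$$
0\to\cS(G)\overset{\Phi}{\longrightarrow}\cS(M_n(F))\longrightarrow\cS(\Sigma)\to0
$$
which is exact and equivariant for the left action. By Lemma~\ref{singular}, $\Phi$ induces isomorphisms $H_i(G,\cS(G)\otimes\pi)\cong H_i(G,\cS(M_n(F))\otimes\pi)$. We obtain operators $\beta'(f)$ satisfying (a), (b), (c) and
$$
\beta'(\Phi\phi)=\int_G\phi(g)\pi(g)^{-1}\,dg.
$$

It remains to correct $\beta'$ so that (d) holds. By Lemma~\ref{basis}, there is a $U_0$-bi-invariant $c\in\cS(G)$ with $\Phi(1_{U_0})=\int_Gc(g)\,(g,1)e\,dg$. Let $T$ be the element of the spherical Hecke algebra which acts by $\int c(g)\pi(g)^{-1}dg$. It does not depend on $\pi$. By (b),
\begin{equation}
\label{T}
v=\beta'(\Phi(1_{U_0}))v=\beta'(e)Tv\qquad(v\in\pi^{U_0}).
\end{equation}
In particular, $T$ is injective on $\pi^{U_0}$ whenever $\pi$ is small.

The centre of the unramified Bernstein block maps isomorphically onto the spherical Hecke algebra, and it acts on an irreducible representation through a character which only depends on the cuspidal support \cite{Ber}. Let $\zeta$ be the element of the Bernstein centre which corresponds to $T$ on this block and equals $1$ on all other blocks. A small irreducible representation in the unramified block has the same cuspidal support as some spherical irreducible representation. The latter is then small as well, so $\zeta$ acts on both by the same non-zero scalar. Hence $\zeta$ is a natural automorphism of small representations, and $\beta(f)=\zeta\beta'(f)$ still satisfies (a), (b) and (c). For $v\in\pi^{U_0}$, property (a) and \eqref{T} give $\beta(e)v=\beta'(e)\zeta v=\beta'(e)Tv=v$.
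\end{proof}

Now let $K$ be a number field with ring of integers $\cO$ and finite adele ring $\A_f$. Write $\bG=\GL_n(\A_f)$, and $G_\fp=\GL_n(K_\fp)$ for a prime $\fp$ of $\cO$.

\begin{proposition}
\label{adelic}
Let $V$ be an integral representation of $\bG$. Then the group $H_i(\bG,\cS(M_n(\A_f))\otimes V)$ vanishes for $i>0$. For $i=0$, equipped with the action coming from the right action on $M_n(\A_f)$, it is isomorphic to $V$.
\end{proposition}
\begin{proof}
As a representation of $G_\fp$, $V$ is the union of its invariants under the compact open subgroups of the group away from $\fp$. These are integral, so $V$ is small by Lemma~\ref{int-small}. Let $\beta_\fp$ be given by Proposition~\ref{local}. For $\fq\ne\fp$, property (a) shows first that $\beta_\fq(f_\fq)$ commutes with $G_\fp$, and then that it commutes with $\beta_\fp(f_\fp)$. By (d), the formula
$$
\big(\textstyle\bigotimes_\fp f_\fp\big)\otimes v\longmapsto\prod_\fp\beta_\fp(f_\fp)\,v
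$$
makes sense, because almost all factors fix $v$. By (b), it defines an equivariant map $\beta\colon H_0(\bG,\cS(M_n(\A_f))\otimes V)\to V$.

Let $S$ be a finite set of primes and $U^S=\prod_{\fp\notin S}\GL_n(\cO_\fp)$. It suffices to prove the vanishing, and the bijectivity of $\beta$, after taking invariants under the right action of $U^S$, for every $S$. By Lemma~\ref{basis} and \eqref{shapiro}, the invariants in the $i$-th homology group are
$$
H_i\Big(\prod_{\fp\in S}G_\fp,\ \bigotimes_{\fp\in S}\cS(M_n(K_\fp))\otimes V^{U^S}\Big),
$$
and by (d), $\beta$ becomes the map given by $\prod_{\fp\in S}\beta_\fp$. Now apply (c) and the Hochschild-Serre spectral sequence to the primes in $S$, one after the other.
\end{proof}

For a manifold $Z$, let $\cA(Z)$ be the complex of compactly supported complex differential forms, with $j$-forms placed in homological degree $-j$. The homology of a discrete group with coefficients in a complex means hyperhomology.

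\begin{theorem}
\label{homology}
Let $\Gamma$ be a subgroup of finite index in $\GL_n(K)$. Suppose that $\Gamma$ acts smoothly on a manifold $Z$ for which $H^*_c(Z,\Z)$ is finitely generated. Then for all $j$ there is an isomorphism
$$
H_j\big(\Gamma,\cS(M_n(\A_f))\otimes\cA(Z)\big)\cong H_j\big(\Gamma,\cS(\bG)\otimes\cA(Z)\big)
$$
which is equivariant for the right actions of $\bG$.
\end{theorem}
\begin{proof}
Denote the right hand side by $V_j$. We claim that $V_j$ is integral. It has a finite filtration by subquotients of representations $H_a(\Gamma,\cS(\bG)\otimes L)$, where $L=H^b_c(Z,\Z)$. For a compact open subgroup $U\subseteq\bG$, the $U$-invariants of such a representation are the complexification of
$$
H_a(\Gamma,\Z[\bG/U]\otimes L)\cong\bigoplus_{g\in\Gamma\backslash\bG/U}H_a(\Gamma\cap gUg^{-1},L).
$$
This group is finitely generated, since the sum is finite and arithmetic groups are of type $FP_\infty$ \cite{B-S}. The Hecke operators are $\Gamma$-endomorphisms of $\Z[\bG/U]$, so they act on this group. The claim follows.

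Let $C$ be the total complex of the bar complex of $\Gamma$ with coefficients in $\cS(\bG)\otimes\cA(Z)$. It is bounded below, its homology is $V_*$, and its terms are direct sums of copies of $\cS(\bG)$ with the right action. Hence the terms of $\cS(M_n(\A_f))\otimes C$ have no higher $\bG$-homology. The map $f\otimes\phi\mapsto\int\phi(g)\,(g,1)f\,dg$ identifies the coinvariants of this complex with the bar complex of $\Gamma$ with coefficients in $\cS(M_n(\A_f))\otimes\cA(Z)$. So there is a convergent spectral sequence
$$
H_i\big(\bG,\cS(M_n(\A_f))\otimes V_j\big)\Longrightarrow H_{i+j}\big(\Gamma,\cS(M_n(\A_f))\otimes\cA(Z)\big),
$$
equivariant for the right action on $M_n(\A_f)$. By Proposition~\ref{adelic}, it is concentrated in the column $i=0$, where it equals $V_*$.
\end{proof}

If $Z$ is a point, the left hand side is the complex homology of the groupoid $\Gamma\ltimes M_n(\A_f)$. The $U$-invariants of the right hand side are then the homology of the congruence subgroups of level $U$.

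\section{K-theory for commensurability classes of lattices}
\label{sec-main}

Let a countable group $\Gamma$ act on a second countable, totally disconnected, locally compact space $\Omega$, and smoothly on a manifold $Z$. The equivariant Chern character of Baum, Connes and Raven (\cite{Ba-Co,Rav}, see \cite{D-W} for its description in terms of hyperhomology) is an isomorphism
\begin{equation}
\label{chern}
\Ktop_i(\Gamma,C_0(\Omega\times Z))\otimes\C\cong\bigoplus_{[\gamma]}\ \bigoplus_{j\equiv i\ (2)}H_j\big(\Gamma_\gamma,\cS(\Omega^\gamma)\otimes\cA(Z^\gamma)\big).
\end{equation}
Here $[\gamma]$ runs through the conjugacy classes of elements of finite order, $\Gamma_\gamma$ is the centralizer, and $\Omega^\gamma$, $Z^\gamma$ are the fixed sets. The isomorphism is natural for $\Gamma$-equivariant homeomorphisms of $\Omega$.

We also need that the assembly map with arbitrary coefficients is split injective for countable linear groups \cite{G-H-W}, and bijective for groups with the Haagerup property \cite{H-K}. Countable subgroups of $\GL_2(\C)$ have the Haagerup property \cite{G-H-W}.

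Let $X_n=M_n(\A_f)\times\GL_n(K_\infty)$, with $\GL_n(K)$ acting from the left and $\bG$ from the right. For $K=\Q$, the groupoid $\GL_n(K)\ltimes X_n$ is equivalent to the commensurability relation on $n$-dimensional $\Q$-lattices from \cite{C-M}, and $\GL_n(K)\backslash\GL_n(\A)$ is the space of invertible $\Q$-lattices.

\begin{theorem}
\label{main}
For every number field $K$, every $n\ge1$ and $i=0,1$, there is a $\GL_n(\A_f)$-equivariant isomorphism
$$
\Ktop_i(\GL_n(K),C_0(X_n))\otimes\C\cong K^i(\GL_n(K)\backslash\GL_n(\A))\otimes\C.
$$
The assembly map embeds this space into $K_i(C_0(X_n)\rtimes_r\GL_n(K))\otimes\C$, and for $n\le2$ this embedding is an isomorphism.
\end{theorem}
\begin{proof}
Put $\Gamma=\GL_n(K)$ and $Z=\GL_n(K_\infty)$. Since $\Gamma$ acts freely on $Z$, only $\gamma=1$ contributes to \eqref{chern}. We apply \eqref{chern} to $\Omega=M_n(\A_f)$ and to $\Omega=\bG$. Theorem~\ref{homology} then gives an equivariant isomorphism
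$$
\Ktop_i(\Gamma,C_0(X_n))\otimes\C\cong\Ktop_i(\Gamma,C_0(\GL_n(\A)))\otimes\C.
$$
The action of $\Gamma$ on $\GL_n(\A)$ is free and proper, so the right hand side is the complexified K-theory of the orbit space. The last assertion follows from the facts recalled above.
\end{proof}

\section{Integral K-theory in rank one}
\label{sec-rankone}

Let $J$ be the group of fractional ideals of $K$. The Bost-Connes algebra $\fA_K$ is a full corner in $C_0(\Gal(K^{ab}/K)\times_{\hat\cO^\times}\A_f)\rtimes J$. Let $K^\times_+$ and $\cO^\times_+$ be the groups of totally positive elements and of totally positive units, and let $E$ be the closure of $\cO^\times_+$ in $\hat\cO^\times$. The quotient $K^\times_+/\cO^\times_+$ has finite index in $J$, so it is free abelian of countably infinite rank. Choose a complement $P$ of $\cO^\times_+$ in $K^\times_+$. Class field theory gives $\Gal(K^{ab}/K)=\A_f^\times/(E\times P)$. Consequently, the above $J$-space is induced from the $P$-space $\A_f/E$ (see \cite{L-N-T}), and we have a Morita equivalence
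\begin{equation}
\label{morita}
\fA_K\sim_MC_0(\A_f/E)\rtimes P.
\end{equation}
Fix a basis of $P$. Let $P_d$ be generated by its first $d$ elements, and put $P_\infty=P$.

The second assertion of the next lemma is modelled on \cite{Mey2}.

\begin{lemma}
\label{free}
$C_c(\A_f,\Z)$ is a free $\Z P$-module. Moreover, the $\A_f^\times$-modules $C_c(\A_f,\Z)\otimes\Q$ and $C_c(\A_f^\times,\Z)\otimes\Q$ are isomorphic.
\end{lemma}
\begin{proof}
Let $M_\fp=C_c(K_\fp,\Z)$, and let $M'_\fp$ be the submodule of $\cO_\fp^\times$-invariant functions. With a uniformizer $\varpi$, we have
$$
M'_\fp=\bigoplus_{k\in\Z}\Z\,1_{\varpi^k\cO_\fp},\qquad M''_\fp:=M_\fp/M'_\fp=\bigoplus_{k\in\Z}C(\varpi^k\cO_\fp^\times,\Z)/\Z1.
$$
Both are $\Z$-graded free abelian groups, and an element of $K_\fp^\times$ shifts the degree by its valuation. Now $C_c(\A_f,\Z)$ is the restricted tensor product of the $M_\fp$ with respect to $1_{\cO_\fp}\in M'_\fp$. So it has an exhaustive increasing filtration by $P$-submodules whose $t$-th quotient is
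$$
\bigoplus_{|T|=t}\ \bigotimes_{\fp\in T}M''_\fp\otimes{\bigotimes_{\fp\notin T}}'M'_\fp\qquad(t\ge0).
$$
This is a $J$-graded free abelian group whose homogeneous components are permuted freely by $P$. Hence it is a free $\Z P$-module, and the filtration splits.

Averaging over $\cO_\fp^\times$ gives $M_\fp\otimes\Q\cong(M'_\fp\oplus M''_\fp)\otimes\Q$. It gives the same decomposition of $C_c(K_\fp^\times,\Z)\otimes\Q$, with $1_{\varpi^k\cO_\fp^\times}$ in the role of $1_{\varpi^k\cO_\fp}$. The resulting isomorphisms send $1_{\cO_\fp}$ to $1_{\cO_\fp^\times}$, so we can form their restricted tensor product.
\end{proof}

\begin{proposition}
\label{rational}
Let $d\le\infty$.
\begin{itemize}
\item[(a)] $K_0(C_0(\A_f)\rtimes P_d)$ is the free abelian group $H_0(P_d,C_c(\A_f,\Z))$, and $K_1(C_0(\A_f)\rtimes P_d)=0$.
\item[(b)] The kernel of $K_*(C_0(\A_f/E)\rtimes P_d)\to K_*(C_0(\A_f)\rtimes P_d)$ is the torsion subgroup.
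\item[(c)] $K_1(\fA_K)$ is a torsion group, $K_0(\fA_K)$ is the direct sum of its torsion subgroup and a free abelian group of countably infinite rank, and $K_0(\fA_K)\otimes\Q\cong C(\Gal(K^{ab}/K),\Z)\otimes\Q$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $M$ be a projective $\Z P_d$-module and $\gamma$ a basis element of $P_d$. Then $1-\gamma$ is injective on $M$, and its cokernel is projective over the group ring of $P_d/\langle\gamma\rangle$. Suppose that a $P_d$-C*-algebra has vanishing $K_1$ and projective $K_0$. By the Pimsner-Voiculescu sequence, induction and continuity, its crossed product has vanishing $K_1$, and its $K_0$ is the group of coinvariants. This proves (a).

The same argument works after tensoring with $\Q$. It applies to $C_0(\A_f/E)$, because the $E$-invariants are a direct summand of the $\Q P$-module $C_c(\A_f,\Z)\otimes\Q$. So the map in (b) is rationally injective. Its target is torsion-free, which proves (b). By (a), (b) and \eqref{morita}, $K_1(\fA_K)$ is torsion, and $K_0(\fA_K)$ modulo torsion embeds into a free abelian group. Finally, by Lemma~\ref{free}, $K_0(\fA_K)\otimes\Q$ is the space of $P$-coinvariants of $C_c(\A_f^\times/E,\Z)\otimes\Q$. This is $C(\A_f^\times/(E\times P),\Z)\otimes\Q$.
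\end{proof}

To detect torsion, we compare the orbit space $\A_f/E$ with the crossed product $D=C_0(\A_f)\rtimes E$. For $\chi\in\hat E$, let $p_\chi\in C^*(E)$ be the corresponding minimal projection. It is a $P$-invariant multiplier of $D$. Let $D_0$ be the closed span of $Dp_1D$. Then $p_1Dp_1\cong C_0(\A_f/E)$ is a full corner of $D_0$, so that
$$
K_*(D_0\rtimes P_d)=K_*(C_0(\A_f/E)\rtimes P_d).
$$
Evaluation at $0\in\A_f$ maps $D$ onto $C^*(E)$ and $D_0$ onto $\C p_1$. Let $R(E)$ be the representation ring, and identify $K_*(C^*(P_d))$ with $\Lambda^*P_d$. We obtain compatible maps
\begin{align*}
\epsilon&\colon K_*(D\rtimes P_d)\to R(E)\otimes\Lambda^*P_d,\\
\bar\epsilon&\colon K_*((D/D_0)\rtimes P_d)\to(R(E)/\Z1)\otimes\Lambda^*P_d.
\end{align*}

\begin{lemma}
\label{boundary}
For $d\le\infty$, the boundary map embeds the cokernel of $K_i(D\rtimes P_d)\to K_i((D/D_0)\rtimes P_d)$ into the torsion subgroup of $K_{i+1}(D_0\rtimes P_d)$.
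\end{lemma}
\begin{proof}
Put $B=C_0(\A_f)\rtimes P_d$. The Green-Julg theorem identifies $K_*(D\rtimes P_d)$ with $K_*^E(B)$. The composite of $K_*(D_0\rtimes P_d)\to K_*^E(B)$ with the forgetful map to $K_*(B)$ is the map in Proposition~\ref{rational}~(b). Hence the kernel of $K_*(D_0\rtimes P_d)\to K_*(D\rtimes P_d)$ is torsion. The claim follows from the six-term exact sequence.
\end{proof}

Let $E^{*m}$ be the $m$-fold join of $E$, and let $Y_m=E^{*m}/E$. Following \cite{Ati}, let $R_m$ be the kernel of the map $R(E)\to K^0(Y_m)$ given by associated bundles, and put $R_0=R(E)$. For finite $d$, we use the spaces
$$
W=(\A_f\times\R^d)/P_d,\qquad\mathbb T=(\{0\}\times\R^d)/P_d\subseteq W,\qquad W_m=(W\times E^{*m})/E.
$$
Thus $\mathbb T$ is a $d$-torus fixed by $E$, and $W$ is a bundle over $\mathbb T$ with fibre $\A_f$. Integral \v{C}ech cohomology with compact supports satisfies
$$
H^i_c(W)\cong H^i(P_d,C_c(\A_f,\Z))\cong H_{d-i}(P_d,C_c(\A_f,\Z)).
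$$
By Lemma~\ref{free}, this is zero for $i\ne d$ and free abelian for $i=d$. The fibres of $W_m\to Y_m$ are copies of $W$, so the Leray spectral sequence shows that
\begin{equation}
\label{connected}
H^i_c(W_m)=0\text{ for }i<d,\qquad H^d_c(W_m)\text{ is torsion-free.}
\end{equation}
The spaces $Y_m$, $W/E$ and $W_m$ map with totally disconnected fibres to the $(m-1)$-simplex, to $\mathbb T$, and to the product of the two. So their dimensions are at most $m-1$, $d$ and $d+m-1$. For finite dimensional, second countable, locally compact spaces we have the natural Atiyah-Hirzebruch spectral sequence from $H^*_c$ to $K^*$, obtained as a direct limit over nerves of covers of the one-point compactification.

\begin{lemma}
\label{filtration}
For $d\le\infty$, the image of $\epsilon$ is contained in $\bigoplus_mR_m\otimes\Lambda^mP_d$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $d$ is finite. By Connes' Thom isomorphism \cite{Con}, a crossed product by $P_d$ has the K-theory of the mapping torus, with degrees shifted by $d$. This identifies $\epsilon$ with the restriction map
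$$
K^*_E(W)\to K^*_E(\mathbb T)=R(E)\otimes K^*(\mathbb T).
$$
Let $x_1,\dots,x_d\in K^1(\mathbb T)$ be the coordinate classes, and $x_S=\prod_{s\in S}x_s$. For the trivial action on $\C$, the Thom isomorphism is the product of $d$ copies of the case $d=1$, where it exchanges the two degrees. So $\Lambda^mP_d$ corresponds to the span of the $x_S$ with $|S|=d-m$.

Suppose that $\xi\in K^*_E(W)$ restricts to $\sum_Sr_S\otimes x_S$. Fix $m\ge1$ and $S$ with $|S|=d-m$, and let $\mathbb T_S\subseteq\mathbb T$ be the corresponding subtorus. The class $\xi$ defines a class in $K^*(W_m)$. By \eqref{connected}, this class has Atiyah-Hirzebruch filtration at least $d$. Hence it vanishes on the compact subspace $\mathbb T_S\times Y_m$, whose dimension is at most $d-1$. But $K^*(\mathbb T_S\times Y_m)$ is a free $K^*(Y_m)$-module on the $x_{S'}$ with $S'\subseteq S$, and the coefficient of $x_S$ in our class is the image of $r_S$. Thus $r_S\in R_m$.
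\end{proof}

\section{Examples}

\subsection{The Connes-Marcolli algebra}

Let $K=\Q$, $\Gamma=\GL_2^+(\Q)$ and $\Gamma_0=\mathrm{SL}_2(\Z)$. Let $\Hh$ be the upper half plane and $Y=M_2(\hat\Z)\times\Hh$. We recall the definition of the Connes-Marcolli algebra $\fA_{CM}$ from \cite{C-M,L-L-N}. Consider the continuous functions on $\{(g,y)\in\Gamma\times Y:gy\in Y\}$ which are invariant under the action $(g,y)\mapsto(\gamma_1g\gamma_2^{-1},\gamma_2y)$ of $\Gamma_0\times\Gamma_0$, and compactly supported modulo this action. They form a $*$-algebra under
$$
(f_1*f_2)(g,y)=\sum_{h\in\Gamma_0\backslash\Gamma,\ hy\in Y}f_1(gh^{-1},hy)f_2(h,y),\qquad f^*(g,y)=\overline{f(g^{-1},gy)}.
$$
For $y\in Y$, the same convolution formula defines a representation $\pi_y$ on the space $\ell^2(\Gamma_0\backslash\{h:hy\in Y\})$. The algebra $\fA_{CM}$ is the completion in the norm $\sup_y\|\pi_y(\cdot)\|$.

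Put $\bar\Gamma=\Gamma/\{\pm1\}$ and $\bar\Omega=M_2(\A_f)/\{\pm1\}$.

\begin{lemma}
\label{CM-corner}
$\fA_{CM}$ is isomorphic to a full corner of $C_0(\bar\Omega\times\Hh)\rtimes_r\bar\Gamma$.
\end{lemma}
\begin{proof}
Our functions are invariant under $-1$ in each variable. So the algebra does not change if we replace $\Gamma$, $\Gamma_0$, $Y$ by their quotients $\bar\Gamma$, $\bar\Gamma_0$, $\bar Y$ by $\{\pm1\}$. Choose a cut-off function $c\geq0$ for the proper action on $\Hh$, with $\sum_{\gamma\in\bar\Gamma_0}c(\gamma\tau)^2=1$. View $c$ as a function on $\bar Y$, extended by zero to $\bar\Omega\times\Hh$, and put
$$
\tilde f(g,y)=c(gy)f(g,y)c(y).
$$
The normalisation of $c$ shows that $f\mapsto\tilde f$ is a $*$-homomorphism into the convolution algebra $C_c(\bar\Gamma\ltimes(\bar\Omega\times\Hh))$. Its image is the corner defined by the projection $p(g,y)=c(gy)1_{\bar\Gamma_0}(g)c(y)$ in the multiplier algebra. Every $\bar\Gamma$-orbit meets $\bar Y$. For $y\in\bar Y$, the regular representation at $y$ sends $\tilde f$ to $V\pi_y(f)V^*$, where $V$ is the isometry $(V\xi)(h)=c(hy)\xi(\bar\Gamma_0h)$. So our map is isometric.

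Every $\bar\Gamma$-orbit contains a point $y=(x,\tau)\in\bar Y$ such that $c(y)\ne0$ and $\tau$ has trivial stabilizer in $\bar\Gamma_0$. Indeed, first move $\tau$ off the discrete set of elliptic points, then multiply by an integer to make $x$ integral, and then translate by $\bar\Gamma_0$. If a real function $\phi$ is supported near $y$, then $\phi p\phi=\phi^2c^2$. Hence the ideal generated by the corner contains $C_0(\bar\Omega\times\Hh)$, and the corner is full.
\end{proof}

In particular, right multiplication gives an action of $\GL_2(\A_f)$ on $K_*(\fA_{CM})$. For a compact open subgroup $U$, let $\Sh_U=\Gamma\backslash(\GL_2(\A_f)/U\times\Hh)$ be the open modular curve of level $U$, and put $H^j_c(\Sh)=\varinjlim_UH^j_c(\Sh_U,\C)$. Let
$$
\mathcal E^*=\Lambda^*\big(\Q(\sqrt{-1})^\times\otimes\C\big)\oplus\Lambda^*\big(\Q(\sqrt{-3})^\times\otimes\C\big)^{\oplus2},
$$
with the trivial action of $\GL_2(\A_f)$.

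\begin{theorem}
\label{CM}
There are $\GL_2(\A_f)$-equivariant isomorphisms
$$
K_0(\fA_{CM})\otimes\C\cong H^2_c(\Sh)\oplus\mathcal E^{\mathrm{even}},\qquad K_1(\fA_{CM})\otimes\C\cong H^1_c(\Sh)\oplus\mathcal E^{\mathrm{odd}}.
$$
\end{theorem}
\begin{proof}
The Haagerup property passes from $\Gamma$ to its quotient by a finite normal subgroup. So by Lemma~\ref{CM-corner}, we have to evaluate \eqref{chern} for $\bar\Gamma$, $\bar\Omega$ and $Z=\Hh$. By Theorem~\ref{homology}, the identity element contributes
$$
H_j\big(\Gamma,\cS(M_2(\A_f))\otimes\cA(\Hh)\big)\cong H_j\big(\Gamma,\cS(\GL_2(\A_f))\otimes\cA(\Hh)\big)\cong H^{-j}_c(\Sh).
$$
The second isomorphism holds because $\Gamma$ acts properly on $\GL_2(\A_f)/U\times\Hh$. These groups vanish unless $-j$ is $1$ or $2$.

Let $\gamma\in\Gamma$ represent a non-trivial element of finite order in $\bar\Gamma$. It generates a field $L$ isomorphic to $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$. Both $\gamma-1$ and $\gamma+1$ are invertible, so $\bar\Omega^\gamma=\{0\}$. Also, $\Hh^\gamma$ is a single point $\tau\in L\cap\Hh$. The centralizer fixes $\tau$, and the stabilizer of $\tau$ is the abelian group $L^\times/\{\pm1\}$. So these two groups coincide, and $\gamma$ contributes $H_*(L^\times/\{\pm1\},\C)=\Lambda^*(L^\times\otimes\C)$. Since $L\cap\Hh$ is a single $\Gamma$-orbit, the conjugacy classes with field $L$ correspond to the non-trivial torsion elements of $L^\times/\{\pm1\}$. There is one for $\Q(\sqrt{-1})$, and there are two for $\Q(\sqrt{-3})$.
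\end{proof}

Here $H^2_c(\Sh)$ is the space of locally constant functions on $\hat\Z^\times$. By the Eichler-Shimura isomorphism, the cuspidal part of $H^1_c(\Sh)$ is the sum of the space of cusp forms of weight two and its complex conjugate. Thus we obtain the following.

\begin{corollary}
The representation of $\GL_2(\A_f)$ generated by a cuspidal newform of weight two, of any level and character, occurs in $K_1(\fA_{CM})\otimes\C$ with multiplicity exactly two.
\end{corollary}

\subsection{The Bost-Connes algebra of $\Q$}

Here $E$ is trivial and $P=\Q_{>0}$. The group $C_c(\A_f,\Z)$ is generated by the characteristic functions of the cosets $a+r\hat\Z$, with $r\in\Q_{>0}$ and $a\in\Q/r\Z$. Defining relations are obtained by splitting such a coset into cosets of $Nr\hat\Z$. In the coinvariants, the class of $a+r\hat\Z$ only depends on $a/r\in\Q/\Z$. So Lemma~\ref{free} and Proposition~\ref{rational} give the groups asked for in \cite[\S~6.3.3]{L-N}.

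\begin{corollary}
\label{Q}
We have $H_i(\Q_{>0},C_c(\A_f,\Z))=0$ for $i>0$, and $K_1(\fA_\Q)=0$. Moreover, $K_0(\fA_\Q)\cong H_0(\Q_{>0},C_c(\A_f,\Z))$ is the universal ordinary distribution
$$
\Z[\Q/\Z]\Big/\Big\langle[x]-\sum_{Ny=x}[y]\ :\ x\in\Q/\Z,\ N\ge1\Big\rangle,
$$
which is a free abelian group.
\end{corollary}

\subsection{Imaginary quadratic fields}

Let $K$ be imaginary quadratic. Then $E=\mu$ is cyclic of order $w\in\{2,4,6\}$, and $P\cong K^\times/\mu$. Let $I$ be the augmentation ideal of $R(\mu)$. Recall that $K^0(S^{2k+1}/\mu)=R(\mu)/I^{k+1}$. Since $I^j/I^{j+1}\cong\Z/w$ for $j\geq1$, the group
$$
L_k=I/I^{k+1}=\widetilde K^0(S^{2k+1}/\mu)
$$
has order $w^k$. We write $M^{(\infty)}$ for the direct sum of countably many copies of $M$.

\begin{theorem}
\label{imag}
For every imaginary quadratic field $K$,
$$
K_0(\fA_K)\cong\Z^{(\infty)}\oplus\bigoplus_{k\ge1}L_k\otimes\Lambda^{2k+1}P,\qquad K_1(\fA_K)\cong\bigoplus_{k\ge1}L_k\otimes\Lambda^{2k+2}P.
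$$
If $K$ is neither $\Q(\sqrt{-1})$ nor $\Q(\sqrt{-3})$, then both torsion subgroups are isomorphic to $\bigoplus_{k\ge1}(\Z/2^k)^{(\infty)}$.
\end{theorem}
\begin{proof}
The action of $\mu$ on $\A_f\setminus\{0\}$ is free. Hence $D_0$ contains $C_0(\A_f\setminus\{0\})\rtimes\mu$, and $\bar\epsilon$ is an isomorphism. We identify $R(\mu)/\Z1$ with $I$. Fix a finite $d$, put $a(m)=\max(1,\lceil m/2\rceil)$, and let
$$
Q_d=\bigoplus_m(I/I^{a(m)})\otimes\Lambda^mP_d.
$$
This is a finite group. Its order is $w^b$ with $b=\sum_m(a(m)-1)\binom dm$. Let $C_d$ be the cokernel from Lemma~\ref{boundary} and $T_d$ the torsion subgroup of $K_*(D_0\rtimes P_d)$, both summed over the two degrees. We know that $C_d$ embeds into $T_d$. We show that $C_d$ surjects onto $Q_d$ and that $|T_d|\le w^b$.

Let $m\ge1$ and $a=a(m)$. Restriction from the lens space $S^{2a-1}/\mu$ to its $(2a-2)$-skeleton is injective on $K^0$. Since $2a-2\le m-1$ and $\mu^{*m}$ is $(m-2)$-connected, the $\mu$-bundle over this skeleton is pulled back from $Y_m$. Thus $R_m\subseteq I^{a(m)}$. By Lemma~\ref{filtration}, $\bar\epsilon$ induces a surjection $C_d\to Q_d$.

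By the Thom isomorphism, $T_d$ is the torsion subgroup of $K^*(W/\mu)$. Take $N\ge d+3$ and consider the proper map $W_N\to W/\mu$. The preimage of $\mathbb T$ is $\mathbb T\times Y_N$. Over the complement of $\mathbb T$, the map is a bundle with $(N-2)$-connected fibre $\mu^{*N}$, so there it induces isomorphisms on $H^i_c$ for $i\le d+1$. Comparing the long exact sequences of the pairs $(W/\mu,\mathbb T)$ and $(W_N,\mathbb T\times Y_N)$, we obtain exact sequences
$$
H^{i-1}_c(W_N)\to H^{i-1}(\mathbb T\times Y_N)/H^{i-1}(\mathbb T)\to H^i_c(W/\mu)\to H^i_c(W_N)\qquad(i\le d).
$$
In these degrees $Y_N$ has the cohomology of the group $\mu$. So by \eqref{connected}, the torsion subgroup of $H^i_c(W/\mu)$ for $i\le d$ is
$$
\bigoplus_{k\ge1}H^{i-1-2k}(\mathbb T)\otimes\Z/w,
$$
and for $i<d$ this is the whole group. For $i>d$ the cohomology vanishes. A basis element of $H^{d-m}(\mathbb T)$ contributes one copy of $\Z/w$ for each $k$ with $2\le2k\le m-1$, that is, $a(m)-1$ copies. Hence the torsion subgroup of $H^*_c(W/\mu)$ has order $w^b$.

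In the Atiyah-Hirzebruch spectral sequence for $W/\mu$, every non-zero differential starts in a degree less than $d$, so it has finite image. Thus the order of the torsion does not increase from page to page. Moreover, the order of the torsion of a finitely filtered group is at most the product of the corresponding orders for the graded pieces. This gives $|T_d|\le w^b$.

It follows that $C_d\to T_d$ and $C_d\to Q_d$ are both isomorphisms. They are compatible with the inclusions $P_d\subseteq P_{d+1}$. In the limit, the torsion subgroup of $K_i(\fA_K)$ is the sum of the groups $(I/I^{a(m)})\otimes\Lambda^mP$ with $m\equiv i+1$ modulo $2$. Together with Proposition~\ref{rational}~(c), this proves the formulas. If $w=2$, then $L_k\cong\Z/2^k$.
\end{proof}

\begin{remark}
The homology of the Bost-Connes groupoid is $H_*(P,C_c(\A_f,\Z)^\mu)$. Multiplication by $w$ on this group factors through $H_*(P,C_c(\A_f,\Z))$, which is torsion-free. So its torsion is annihilated by $w$. On the other hand, $L_k$ has order $w^k$ and is generated by $w-1$ elements, so the torsion of $K_*(\fA_K)$ has unbounded exponent. Hence neither K-group is isomorphic to the corresponding sum of homology groups.
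\end{remark}

\subsection{Number fields with infinitely many units}

\begin{theorem}
\label{units}
If $K$ is neither $\Q$ nor imaginary quadratic, then every finite abelian group embeds into $K_0(\fA_K)$ and into $K_1(\fA_K)$.
\end{theorem}
\begin{proof}
Let $m\ge3$. We first show that the determinant $\det\colon R(E)\to\hat E$ vanishes on $R_m$. If $r\in R_m$ and $\chi=\det r$, then the line bundle on $Y_m$ associated with $\chi$ is trivial. So there is a continuous $u\colon E^{*m}\to S^1$ with $u(\eta y)=\chi(\eta)u(y)$ for $\eta\in E$. The space $E^{*m}$ is an inverse limit of simply connected finite complexes. Hence it is connected, and $u=\exp(if)$ for a continuous real function $f$. Then $f(\eta y)-f(y)$ does not depend on $y$, and it defines a bounded homomorphism $E\to\R$. So $\chi=1$.

By Lemma~\ref{filtration}, the composite
$$
\Delta\colon K_m((D/D_0)\rtimes P)\overset{\bar\epsilon}{\longrightarrow}(R(E)/\Z1)\otimes\Lambda^*P\longrightarrow\hat E\otimes\Lambda^mP
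$$
therefore vanishes on the image of $K_m(D\rtimes P)$. Here the second map is $\det$ tensored with the projection to degree $m$, and indices of K-groups are taken modulo $2$. By Lemma~\ref{boundary}, the image of $\Delta$ is a subquotient of the torsion subgroup of $K_{m+1}(\fA_K)$.

Let $N\ge2$, and choose $\eta\in\cO_+^\times$ of infinite order. By \cite{Sch}, every sufficiently large integer is the order of $\eta$ modulo some prime. So for infinitely many $\fp$, the image of $E$ in $(\cO/\fp)^\times$ is cyclic of order divisible by $N$. Since $E$ is topologically finitely generated, it has only finitely many characters of order $N$. Hence there are a character $\chi$ of order $N$ and an infinite set $T$ of primes such that $\chi$ factors through the image of $E$ in $(\cO/\fp)^\times$ for every $\fp\in T$. Let $P_T$ consist of the elements of $P$ which are units outside $T$. It has infinite rank. It is a direct summand of $P$, because $P/P_T$ embeds into the free abelian group on the primes outside $T$.

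Let $\fp\in T$, and let $V$ be an $E$-invariant compact open subset of $\{x\in\A_f:x_\fp\ne0\}$. Extend $\chi$ to a unitary character of $K_\fp^\times$. Evaluating it at $x_\fp$ gives a function $u\colon V\to S^1$ which transforms by $\chi$ under $E$. Conjugation by $u$ or $\bar u$ carries $1_Vp_1$ to $1_Vp_\chi$, so $1_Vp_\chi\in D_0$. For $\gamma\in P_T$, both $\hat\cO\setminus\gamma\hat\cO$ and $\gamma\hat\cO\setminus\hat\cO$ are finite disjoint unions of such sets $V$. It follows that the image of the projection $1_{\hat\cO}\,p_\chi$ in $D/D_0$ is fixed by $P_T$.

This projection defines a homomorphism $C^*(P_T)\to(D/D_0)\rtimes P$. Its composite with evaluation at $0$ is the inclusion $C^*(P_T)\to C^*(P)$ tensored with $p_\chi$. So the image of $\Delta$ contains $\chi\otimes\Lambda^mP_T\cong(\Z/N)^{(\infty)}$. Taking $m=3$ and $m=4$, we see that every finite abelian group is a subquotient of the torsion subgroup of either K-group. It is then a quotient of a finite subgroup, and hence isomorphic to a subgroup.
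\end{proof}

Combining this with Corollary~\ref{Q} and Theorem~\ref{imag}, we obtain the following.

\begin{corollary}
For a number field $K$, the following are equivalent: $K=\Q$; $K_1(\fA_K)=0$; $K_0(\fA_K)$ is torsion-free.
\end{corollary}

\begin{question}
What is the isomorphism type of $K_1(\fA_K)$ when $K$ has infinitely many units? In particular, for which primes $\ell$ does it contain a copy of $\Q_\ell/\Z_\ell$?
\end{question}

\begin{thebibliography}{C-L-L-T-Z}

\bibitem[Ati]{Ati} M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961).

\bibitem[Ba-Co]{Ba-Co} P. Baum and A. Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988.

\bibitem[B-O]{B-O} J.-R. Belliard and H. Oukhaba, \emph{Sur la torsion de la distribution ordinaire universelle attach\'ee \`a un corps de nombres}, arXiv:0912.2532.

\bibitem[Ber]{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

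\bibitem[B-Z1]{B-Z1} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[B-Z2]{B-Z2} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[B-S]{B-S} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).

\bibitem[B-C]{B-C} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. 1 (1995).

\bibitem[B-K-T]{B-K-T} C. Bruce, Y. Kubota and T. Takeishi, \emph{Groupoid homology and K-theory for algebraic actions from number theory}, arXiv:2407.01952.

\bibitem[C-L-L-T-Z]{C-L-L-T-Z} R. Chen, Y. Li, X. Long, C. Tang and J. Zou, \emph{Godement-Jacquet L-function and homological theta lifting}, arXiv:2507.07531.

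\bibitem[Con]{Con} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a C*-algebra by an action of $\R$}, Adv. Math. 39 (1981).

\bibitem[C-M]{C-M} A. Connes and M. Marcolli, \emph{From physics to number theory via noncommutative geometry. Part I: Quantum statistical mechanics of $\Q$-lattices}, arXiv:math/0404128.

\bibitem[C-M-R]{C-M-R} A. Connes, M. Marcolli and N. Ramachandran, \emph{KMS states and complex multiplication}, Selecta Math. 11 (2005).

\bibitem[C-E-L]{C-E-L} J. Cuntz, S. Echterhoff and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013).

\bibitem[Dat]{Dat} J.-F. Dat, \emph{Repr\'esentations lisses $p$-temp\'er\'ees des groupes $p$-adiques}, Amer. J. Math. 131 (2009).

\bibitem[D-W]{D-W} R.~J. Deeley and R. Willett, \emph{The rational HK-conjecture: transformation groupoids and a revised version}, arXiv:2402.06837.

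\bibitem[F-S-X]{F-S-X} Y. Fang, B. Sun and H. Xue, \emph{Godement-Jacquet L-functions and full theta lifts}, Math. Z. 289 (2018).

\bibitem[G-H-W]{G-H-W} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005).

\bibitem[H-P]{H-P} E. Ha and F. Paugam, \emph{Bost-Connes-Marcolli systems for Shimura varieties I}, Int. Math. Res. Pap. (2005).

\bibitem[H-K]{H-K} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem[Kub]{Kub} D.~S. Kubert, \emph{The universal ordinary distribution}, Bull. Soc. Math. France 107 (1979).

\bibitem[K-T]{K-T} Y. Kubota and T. Takeishi, \emph{Reconstructing the Bost-Connes semigroup actions from K-theory}, arXiv:1709.03281.

\bibitem[L-L-N]{L-L-N} M. Laca, N.~S. Larsen and S. Neshveyev, \emph{Phase transition in the Connes-Marcolli $\GL_2$-system}, J. Noncommut. Geom. 1 (2007).

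\bibitem[L-N-T]{L-N-T} M. Laca, S. Neshveyev and M. Trifkovi\'c, \emph{Bost-Connes systems, Hecke algebras, and induction}, J. Noncommut. Geom. 7 (2013).

\bibitem[Le-Ni]{Le-Ni} E. Leichtnam and V. Nistor, \emph{Crossed product algebras and the homology of certain $p$-adic and ad\'elic dynamical systems}, K-Theory 21 (2000).

\bibitem[L-M]{L-M} X. Li and A. Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.

\bibitem[L-N]{L-N} X. Li and M.~D. Norling, \emph{Independent resolutions for totally disconnected dynamical systems II: C*-algebraic case}, J. Operator Theory 75 (2016).

\bibitem[Mey1]{Mey1} R. Meyer, \emph{The cyclic homology and K-theory of certain adelic crossed products}, arXiv:math/0312305.

\bibitem[Mey2]{Mey2} R. Meyer, \emph{On a representation of the idele class group related to primes and zeros of L-functions}, Duke Math. J. 127 (2005).

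\bibitem[Min]{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ecole Norm. Sup. 41 (2008).

\bibitem[Ouy]{Ouy} Y. Ouyang, \emph{Group cohomology of universal ordinary distribution} (with an appendix by G.~W. Anderson), arXiv:math/9911032.

\bibitem[Rav]{Rav} J. Raven, \emph{An equivariant bivariant Chern character}, Ph.D. thesis, Pennsylvania State University, 2004.

\bibitem[Sch]{Sch} A. Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. 268/269 (1974).

\bibitem[Zel]{Zel} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
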